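\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cn}{\mathcal{C}_0^n}

\title{On the ASEP convoy and the maximum of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tian's theorem that the expected size of a convoy in the ASEP speed process has the same asymptotics for every $q\in[0,1)$. In Martin's queue, the number of convoy members among $n$ consecutive particles differs from the running maximum of a lazy random walk by an error of mean $O(\log n)$. The theorem then follows from the central limit theorem, and so does the folded normal limit law that Tian conjectured for $q>0$. Two further short arguments recover the exact formula in terms of $q$-Genocchi numbers and identify the limit law and its mean when $q=e^{-\gamma/\sqrt n}$.
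\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
In the multi-species asymmetric simple exclusion process (ASEP) on $\Z$, started with its labels in increasing order, every particle acquires a random asymptotic speed \cite{MG,ACG}. Each speed is uniformly distributed, and yet every particle shares its speed with infinitely many others \cite{AAV,Martin}. Such a group of particles is called a \emph{convoy}.

Tian \cite{Tian} proved that the expected number of particles among $1,\dots,n$ in the convoy of particle $0$ grows like $\sqrt n$, with a constant that does not depend on the asymmetry $q$. The proof is a spectral analysis of a birth--death chain by means of continuous big $q$-Hermite polynomials.

The main purpose of this paper is to prove this universality theorem (Theorem \ref{thm.uni}) by an elementary argument. The members of the convoy are the unused services of a queue. A service offered to $k$ customers is unused with probability $q^k$, so over $n$ steps services are wasted only while the queue has length $O(\log n)$. On the scale $\sqrt n$, the queue is therefore a random walk reflected at zero, and the number of unused services is a running maximum. Lemma \ref{lem.key} turns this into an inequality that holds path by path.

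\subsection{Definitions and main results}
Fix $q\in[0,1)$. We use the convention $0^0=1$.

\begin{definition}
In the multi-species ASEP, site $i\in\Z$ initially holds the particle with label $i$. Two adjacent particles swap at rate $1$ if their labels are in increasing order, and at rate $q$ otherwise. Let $X_i(t)$ be the position of particle $i$ at time $t$. By \cite[Theorem 1.1]{ACG}, the speeds
\[
U_i=\lim_{t\to\infty}\frac{X_i(t)}{(1-q)t}
\]
exist almost surely and are uniform on $[-1,1]$. The truncated convoy of particle $0$ is
\[
\Cn=\{1\le j\le n: U_j=U_0\}.
\]
\end{definition}

For $x\in(0,1)$, we write $\PP_x$ and $\E_x$ for conditioning on $(1+U_0)/2=x$, and we set
\[
c=x(1-x).
\]
We always use the version of the conditional law of $\Cn$ that is continuous in $x$ (see Proposition \ref{prop.convoy}). The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.9]{Tian}}]\label{thm.uni}
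For every $q\in[0,1)$ and $x\in(0,1)$,
\[
\lim_{n\to\infty}\frac{\E_x[\#\Cn]}{\sqrt n}=\sqrt{\frac{4x(1-x)}{\pi}},
\qquad
\lim_{n\to\infty}\frac{\E[\#\Cn]}{\sqrt n}=\frac{\sqrt\pi}{4}.
\]
\end{theorem}

The same proof gives the limit law. Its case $q=0$ is \cite[Theorem 1.10]{Tian}, and the general case is \cite[Conjecture 1.11]{Tian}.

\begin{theorem}\label{thm.normal}
For every $q\in[0,1)$ and $x\in(0,1)$, under $\PP_x$,
\[
\frac{\#\Cn}{\sqrt n}\xrightarrow[n\to\infty]{d}\bigl|\mathcal N(0,2x(1-x))\bigr|.
\]
\end{theorem}

The two remaining results are not needed for the theorems above. The first is Tian's exact formula. The $q$-Gandhi polynomials $B_m(z,q)$, $m\ge1$, of Han and Zeng \cite{HZ} are generated by
\begin{equation}\label{eq.gandhi}
B_0(z,q)=\frac1z,\qquad
B_{m+1}(z,q)=\frac{(1+qz)^2B_m(1+qz,q)-z^2B_m(z,q)}{(1+qz)-z}.
\end{equation}
The auxiliary term $B_0$ produces the usual initial value $B_1=1$. The values $B_m(1,q)$ are the $q$-Genocchi numbers.

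\begin{theorem}[{\cite[Section 6]{Tian}}]\label{thm.exact}
For every $q\in[0,1)$, $x\in(0,1)$ and $n\ge1$,
\[
\E_x[\#\Cn]=\sum_{m=0}^{n-1}(-1)^m\binom{n}{m+1}c^{m+1}(1-q)^{2m+1}B_m(1,q).
\]
\end{theorem}

\begin{remark}
This is the formula reached in the proof in \cite[Section 6]{Tian}. The display in \cite[Theorem 1.8]{Tian} differs from it by a sign and a shift of $n$. For $n=1$, the formula above gives $(1-q)x(1-x)$, in agreement with \cite[Theorem 1.5(b)]{Martin}.
\end{remark}

The last result concerns the weakly asymmetric regime.

\begin{theorem}\label{thm.weak}
Fix $\gamma>0$ and $x\in(0,1)$, and let $q=e^{-\gamma/\sqrt n}$. Let $\beta$ be a standard Brownian motion, let $\mathcal E$ be an independent exponential variable of mean $1$, and put $t=c\gamma^2/2$. Under $\PP_x$,
\[
\frac{\#\Cn}{\sqrt n}\xrightarrow[n\to\infty]{d}\frac1\gamma\log\Bigl(1+2\mathcal E\int_0^te^{2\beta_s}\,ds\Bigr).
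\]
Moreover,
\[
\lim_{n\to\infty}\frac{\E_x[\#\Cn]}{\sqrt n}=\E\Bigl[\zeta\tanh\frac{\gamma\zeta}{2}\Bigr],
\qquad \zeta\sim\mathcal N(0,2c).
\]
\end{theorem}

As $\gamma$ runs from $0$ to $\infty$, the last expression increases from $0$ to $\E|\zeta|=\sqrt{4c/\pi}$. In \cite[Theorem 1.12]{Tian}, the same limit of expectations is expressed through a joint density built from confluent hypergeometric functions. We neither use nor rederive that density.

\subsection{Related work}
Amir, Angel and Valk\'o \cite{AAV} introduced the speed process and showed that for $q=0$ the convoy is a renewal process. Their results on the speed process for $q>0$ assumed the existence of the speeds, which Aggarwal, Corwin and Ghosal \cite{ACG} later established. Martin \cite{Martin} constructed the stationary measures of the multi-species ASEP from queues, extending \cite{FM}, and described the convoy in these terms. These are the only facts about the ASEP that we import. They are also the starting point of \cite{Tian}, and they are stated in Theorem \ref{thm.martin}.

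The closest work is \cite{Tian}, which contains the only earlier proof of Theorem \ref{thm.uni} that we know. There the convoy size is written as the difference between the queue and a free random walk. We keep this idea, which is identity \eqref{eq.balance} below. The proof in \cite{Tian} continues with the Karlin--McGregor formula, endpoint asymptotics and uniform bounds for the polynomials, and a local limit theorem. Lemmas \ref{lem.key} and \ref{lem.error} replace all of these steps. No result of \cite{Tian} is used in our proofs.

Our other tools are classical. For $q=0$, Lemma \ref{lem.key} is the discrete form of Skorokhod's reflection lemma \cite{Sk}, and we adapt the usual proof, which looks at the last time the walk was pushed. See \cite{Pil} for the use of the Skorokhod map for perturbed random walks. The exponential martingale in Section \ref{sec.weak} is modelled on Morris's approximate counter \cite{Morris}, and the limiting mean is evaluated with Bougerol's identity \cite{Bou}. Functionals similar to the limit in Theorem \ref{thm.weak} appear in the jointly invariant measures of the KPZ equation \cite{GRSS}.

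Section \ref{sec.martin} passes from the convoy to the queue. Section \ref{sec.walk} compares the queue with a random walk, and Section \ref{sec.uni} deduces Theorems \ref{thm.uni} and \ref{thm.normal}. Sections \ref{sec.weak} and \ref{sec.exact} prove Theorems \ref{thm.weak} and \ref{thm.exact}.

\section{Martin's construction}\label{sec.martin}

We write $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ for $0\le k\le\infty$, and recall Euler's identity
\begin{equation}\label{eq.euler}
\sum_{k\ge0}\frac{a^k}{(q;q)_k}=\frac1{(a;q)_\infty},\qquad |a|<1.
\end{equation}

Let $0<\lambda\le\mu<1$. At each integer time, a customer arrives with probability $\lambda$ and, independently, a service is available with probability $\mu$. If both occur, the new customer takes the service. A service that comes without an arrival is offered to the waiting customers in turn, and each refuses it with probability $q$. If nobody accepts, the service is \emph{unused}. From length $k$, the queue thus moves as follows:
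\begin{equation}\label{eq.queue}
\begin{array}{ll}
\text{to }k+1&\text{with probability }\lambda(1-\mu),\\
\text{to }k-1&\text{with probability }\mu(1-\lambda)(1-q^k),\\
\text{to }k\text{, with an unused service,}&\text{with probability }\mu(1-\lambda)q^k,\\
\text{to }k\text{, with no unused service,}&\text{otherwise.}
\end{array}
\end{equation}

\begin{theorem}[\cite{AAV,ACG,Martin}]\label{thm.martin}
Let $W_i=(1-U_i)/2$ and $0<\lambda<\mu<1$. The set $\{i\in\Z:\lambda\le W_i<\mu\}$ has the law of the set of times of unused services in the stationary queue \eqref{eq.queue}.
\end{theorem}

This statement combines two published results. By \cite[Theorem 1.11]{AAV}, whose hypothesis is \cite[Theorem 1.1]{ACG}, the law of the speed process is ergodic and stationary for the ASEP. Cutting the values of $W$ at $\lambda$ and $\mu$ therefore gives the ergodic stationary two-species measure with densities $\lambda$ and $\mu-\lambda$, for the dynamics in which smaller values drift to the left. By \cite[Theorem 3.1]{Martin}, this measure is the output of the queue, and its second-class particles are the unused services.

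The following description of the convoy is due to Martin \cite[Section 6]{Martin}; see also \cite[Section 2]{Tian}. We include a derivation.

\begin{proposition}\label{prop.convoy}
Run the queue \eqref{eq.queue} with $\lambda=\mu=x$ at times $1,2,\dots$, from an initial length $Q_0$ with law
\begin{equation}\label{eq.pi}
\pi_k=\frac{(q;q)_\infty}{(q;q)_k}\,q^k,\qquad k\ge0.
\end{equation}
Under $\PP_x$, the set $\Cn$ has the law of the set of times of unused services in $[1,n]$.
\end{proposition}

\begin{proof}
Put $\alpha=\frac{\lambda(1-\mu)}{\mu(1-\lambda)}\le1$. For $\lambda<\mu$, detailed balance shows that the stationary law of the length is proportional to $\alpha^k/(q;q)_k$. Conditioning on an unused service at time $0$ reweights this law by $q^k$. By \eqref{eq.euler}, the length just after time $0$ then has law $(\alpha q;q)_\infty(\alpha q)^k/(q;q)_k$. This law also makes sense for $\lambda=\mu$, where it equals $\pi$.

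For $D\subset\{1,\dots,n\}$, let $p_D(\lambda,\mu)$ be the probability that the queue started from this law has $D$ as its set of unused services in $[1,n]$. The initial weights are continuous in $\alpha$ and at most $q^k/(q;q)_\infty$. Hence $p_D$ is continuous on $\{0<\lambda\le\mu<1\}$.

Let $\lambda_m=\lfloor mW_0\rfloor/m$, $\mu_m=\lambda_m+1/m$ and $D_m=\{1\le j\le n:\lambda_m\le W_j<\mu_m\}$. Let $\varphi$ be continuous with compact support in $(0,1)$. Applying Theorem \ref{thm.martin} to each possible value of $\lambda_m$, we get, for large $m$,
\[
\E\bigl[\varphi(\lambda_m)\one_{\{D_m=D\}}\bigr]=\E\bigl[\varphi(\lambda_m)\,p_D(\lambda_m,\mu_m)\bigr].
\]
Since $W_0,\dots,W_n$ take finitely many values, $D_m=\Cn$ eventually. Letting $m\to\infty$ gives $\PP(\Cn=D\mid W_0)=p_D(W_0,W_0)$. Finally, $W_0=1-x$ under $\PP_x$, and $p_D(1-x,1-x)=p_D(x,x)$ because both sides depend only on $c$.
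\end{proof}

\section{Comparison with a homogeneous random walk}\label{sec.walk}

Let $Q_0$, $(\xi_i)_{i\ge1}$ and $(G_i)_{i\ge1}$ be independent integer-valued random variables, with $Q_0\sim\pi$ and
\[
\PP(\xi_i=1)=\PP(\xi_i=-1)=c,\qquad \PP(\xi_i=0)=1-2c,\qquad \PP(G_i\ge k)=q^k\quad(k\ge0).
\]
One may think of $G_i$ as the number of refusals that service $i$ would meet in an infinite queue. Define
\[
I_i=\one_{\{\xi_i=-1,\ G_i\ge Q_{i-1}\}},\qquad Q_i=Q_{i-1}+\xi_i+I_i.
\]
Then $(Q_i)$ is the queue of Proposition \ref{prop.convoy}, and $I_i$ indicates an unused service. In particular, $Q_i\ge0$. Set $G_0=Q_0$ and
\[
N_n=\sum_{i=1}^nI_i,\qquad S_n=\sum_{i=1}^n\xi_i,\qquad M_n=\max_{0\le k\le n}(-S_k),\qquad R_n=\max_{0\le k\le n}G_k.
\]
Thus $N_n$ has the law of $\#\Cn$ under $\PP_x$, and
\begin{equation}\label{eq.balance}
Q_0+N_n=Q_n-S_n.
\end{equation}

\begin{lemma}\label{lem.key}
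For every $n$, we have $M_n\le Q_0+N_n\le M_n+R_n$. Consequently,
\[
|N_n-M_n|\le R_n,\qquad |Q_n-(S_n+M_n)|\le R_n.
\]
\end{lemma}

\begin{proof}
For every $k\le n$, identity \eqref{eq.balance} gives
\[
Q_0+N_n\ge Q_0+N_k=Q_k-S_k\ge-S_k,
\]
which is the lower bound. Now let $k$ be the last time in $[1,n]$ with $I_k=1$, or $k=0$ if there is none. In both cases $N_n=N_k$ and $Q_k\le G_k$, so
\[
Q_0+N_n=Q_k-S_k\le R_n+M_n.
\]
The two consequences follow from $0\le Q_0\le R_n$ and \eqref{eq.balance}.
\end{proof}

\begin{lemma}\label{lem.error}
With $a=n+\frac1{1-q}$, we have $\E[R_n]\le\dfrac{1+\log a}{1-q}$.
\end{lemma}

\begin{proof}
If $q=0$, then $R_n=0$. Let $q>0$. Since $\pi_k\le q^k$, a union bound gives $\PP(R_n\ge k)\le aq^k$. Summing over $k\ge1$,
\[
\E[R_n]\le\int_0^\infty\min(1,aq^s)\,ds=\frac{1+\log a}{\log(1/q)}\le\frac{1+\log a}{1-q}.\qedhere
\]
\end{proof}

\section{Asymptotic size of the ASEP convoy}\label{sec.uni}

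\begin{proof}[Proof of Theorems \ref{thm.uni} and \ref{thm.normal}]
The walk $S$ is symmetric with steps in $\{-1,0,1\}$. By the reflection principle, for $k\ge0$,
\[
\PP(M_n\ge k)=\PP(S_n\ge k)+\PP(S_n>k)=\PP\bigl(\max(S_n,-S_n-1)\ge k\bigr).
\]
So $M_n$ has the law of a variable that lies between $|S_n|-1$ and $|S_n|$. The central limit theorem gives $S_n/\sqrt n\to\mathcal N(0,2c)$ in distribution, and $\E[S_n^2/n]=2c$ gives uniform integrability. Therefore
\[
\frac{M_n}{\sqrt n}\xrightarrow{d}|\mathcal N(0,2c)|,\qquad
\frac{\E[M_n]}{\sqrt n}\to\E|\mathcal N(0,2c)|=\sqrt{\frac{4c}{\pi}}.
\]
By Lemmas \ref{lem.key} and \ref{lem.error}, $\E|N_n-M_n|=O(\log n)$, uniformly in $x$. Both limits thus hold with $N_n$ in place of $M_n$. This proves Theorem \ref{thm.normal} and the first limit in Theorem \ref{thm.uni}.

Since $\E[M_n]\le\E|S_n|\le\sqrt n$, the ratio $\E_x[\#\Cn]/\sqrt n$ is bounded uniformly in $x$ and $n$. As $(1+U_0)/2$ is uniform on $[0,1]$, bounded convergence yields
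\[
\frac{\E[\#\Cn]}{\sqrt n}\to\frac2{\sqrt\pi}\int_0^1\sqrt{x(1-x)}\,dx=\frac{\sqrt\pi}{4}.\qedhere
\]
\end{proof}

\begin{remark}
The universality theorem in \cite[Section 4]{Tian} also asserts that the rescaled queue length $Q_n/\sqrt n$ converges in distribution to $|\mathcal N(0,2c)|$. (Our $Q_n$ is called $Q_{n+1}$ there.) This follows from the same two lemmas, because $S_n+M_n=\max_{0\le k\le n}(S_n-S_k)$ has the law of $M_n$ by time reversal and symmetry.
\end{remark}

\begin{remark}
The proof uses only that $\E[R_n]=o(\sqrt n)$. By Lemma \ref{lem.error}, Theorems \ref{thm.uni} and \ref{thm.normal} therefore remain true for any sequence $q=q_n$ with $(1-q_n)\sqrt n/\log n\to\infty$.
\end{remark}

\section{Weakly asymmetric limit of the convoy size}\label{sec.weak}

We keep the notation of Section \ref{sec.walk}. By \eqref{eq.euler} and \eqref{eq.pi},
\begin{equation}\label{eq.moments}
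\E[q^{jQ_0}]=\frac{(q;q)_\infty}{(q^{j+1};q)_\infty}=(q;q)_j,\qquad j\ge1.
\end{equation}
When $q$ is close to $1$, the maximum $M_n$ has to be replaced by an exponential sum.

\begin{lemma}\label{lem.morris}
Let $0<q<1$ and $\delta=q^{-1}-1$, and set
\[
A_n=1+\delta q^{Q_0}\sum_{k=1}^n\one_{\{\xi_k=-1\}}q^{S_{k-1}}.
\]
Then $\E[q^{-N_n}]=\E[A_n]$ and $\E\bigl[(q^{-N_n}/A_n-1)^2\bigr]\le\delta$.
\end{lemma}

\begin{proof}
Condition throughout on $Q_0$ and on all the $\xi_i$, so that the sequence $(A_k)$ is deterministic and nondecreasing. Put $Z_k=q^{-N_k}$, so that $Z_k-Z_{k-1}=\delta Z_{k-1}I_k$. Given $G_1,\dots,G_{k-1}$, the indicator $I_k$ has mean
\[
\one_{\{\xi_k=-1\}}q^{Q_{k-1}}=\one_{\{\xi_k=-1\}}\,q^{Q_0+S_{k-1}}/Z_{k-1}
\]
by \eqref{eq.balance}. Hence $Z_k-Z_{k-1}$ has conditional mean $A_k-A_{k-1}$ and conditional second moment $\delta Z_{k-1}(A_k-A_{k-1})$. It follows that $Z_k-A_k$ is a martingale started at $0$, whose second moment at time $n$ is at most $\delta\sum_{k=1}^nA_{k-1}(A_k-A_{k-1})\le\delta A_n^2$. Both claims follow on removing the conditioning.
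\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.weak}]
Write
\[
A_n=1+n\delta(1-q)\cdot\frac{q^{Q_0}}{1-q}\cdot T_n,\qquad
T_n=\frac1n\sum_{k=1}^n\one_{\{\xi_k=-1\}}e^{-\gamma S_{k-1}/\sqrt n}.
\]
The first factor tends to $\gamma^2$. By \eqref{eq.moments}, the $j$th moment of the second factor tends to $j!$, so this factor converges in distribution to $\mathcal E$. It is independent of $T_n$.

For $k\le n$, we have $\E[q^{2S_k}]=(1+c(q-q^{-1})^2)^k\le K$, with $K$ independent of $n$. Replacing the indicators in $T_n$ by their mean $c$ thus changes $T_n$ by a sum of martingale differences whose second moment is at most $K/n$. Donsker's theorem and Brownian scaling now give
\[
T_n\xrightarrow{d}c\int_0^1e^{-\gamma\sqrt{2c}\,\beta_s}\,ds\overset{d}{=}\frac2{\gamma^2}\int_0^te^{2\beta_s}\,ds.
\]
Let $\rho=(2\mathcal E\int_0^te^{2\beta_s}\,ds)^{1/2}$. Since $\delta\to0$, Lemma \ref{lem.morris} shows that $e^{\gamma N_n/\sqrt n}=q^{-N_n}$ converges in distribution to $1+\rho^2$. This is the first claim. Moreover, $\E[T_n]\le\sqrt K$, so $\E[e^{\gamma N_n/\sqrt n}]=\E[A_n]$ is bounded. Hence $N_n/\sqrt n$ is uniformly integrable, and its mean tends to $\gamma^{-1}\E[\log(1+\rho^2)]$.

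Bougerol's identity \cite{Bou} states that $(\int_0^te^{2\beta_s}\,ds)^{1/2}$, multiplied by an independent standard normal variable, has the law of $\sinh\beta_t$. If $\Theta$ is an independent uniform angle, then $\sqrt{2\mathcal E}\cos\Theta$ is standard normal, so $\rho\cos\Theta\overset{d}{=}\sinh\beta_t$. Consider the nonnegative function
\[
h(y)=\frac{2y\operatorname{arsinh}y}{\sqrt{1+y^2}},
\qquad\text{with}\qquad
h(y)=\sum_{k\ge1}\frac{(-1)^{k-1}4^k}{k\binom{2k}{k}}\,y^{2k}\quad\text{for }|y|<1.
\]
Since $\E[\cos^{2k}\Theta]=4^{-k}\binom{2k}k$, we get $\E[h(r\cos\Theta)]=\log(1+r^2)$ for $|r|<1$. Both sides are analytic in the strip $|\operatorname{Im}r|<1$, so the identity holds for all real $r$. Therefore
\[
\E[\log(1+\rho^2)]=\E[h(\sinh\beta_t)]=\E[2\beta_t\tanh\beta_t].
\]
Taking $\zeta=2\beta_t/\gamma\sim\mathcal N(0,2c)$ proves the second claim.
\end{proof}

\section{The proof of Theorem \ref{thm.exact}}\label{sec.exact}

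As in \cite[Section 6]{Tian}, we follow the $q$-moments of the queue. Their recursion turns out to be the defining relation \eqref{eq.gandhi}, so neither generating functions nor symmetric functions are needed.

\begin{proof}[Proof of Theorem \ref{thm.exact}]
Both sides are continuous in $q\in[0,1)$, the left side by Proposition \ref{prop.convoy} and dominated convergence. We may thus assume $q>0$. The transition operator of the queue is $1+cL$, where
\[
(Lf)(k)=f(k+1)-f(k)+(1-q^k)\bigl(f(k-1)-f(k)\bigr).
\]
For $j\ge1$, let $e_j(k)=q^{jk}$ and $[j]=(1-q^j)/(1-q)$. A direct computation gives
\begin{equation}\label{eq.L}
Le_j=q^{-j}(1-q^j)\bigl((1-q^j)e_j-e_{j+1}\bigr).
\end{equation}
Writing $\pi(f)=\E[f(Q_0)]$, we claim that
\begin{equation}\label{eq.claim}
\pi(L^me_j)=(-1)^m(1-q)^{2m}(q;q)_j\,[j]\,B_m([j],q),\qquad m\ge0,\ j\ge1.
\end{equation}
For $m=0$, this is \eqref{eq.moments}. If it holds for $m$, then \eqref{eq.L} gives
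\[
\pi(L^{m+1}e_j)=(-1)^{m+1}(1-q)^{2m+2}(q;q)_j\,[j]\,
\frac{[j+1]^2B_m([j+1],q)-[j]^2B_m([j],q)}{q^j}.
\]
For $z=[j]$, we have $1+qz=[j+1]$ and $(1+qz)-z=q^j$. The last fraction is therefore $B_{m+1}([j],q)$ by \eqref{eq.gandhi}, which proves \eqref{eq.claim}.

Since $\E[I_{i+1}]=c\,\E[q^{Q_i}]$ and $\sum_{i=0}^{n-1}\binom im=\binom n{m+1}$, we obtain
\[
\E[N_n]=c\sum_{i=0}^{n-1}\pi\bigl((1+cL)^ie_1\bigr)=\sum_{m=0}^{n-1}\binom n{m+1}c^{m+1}\pi(L^me_1).
\]
Inserting \eqref{eq.claim} with $j=1$ completes the proof.
\end{proof}

\end{document}
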